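\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bN{\mathbb{N}}
\newcommand\bA{\mathbb{A}}
\newcommand\E{\mathbb{E}}
\newcommand\prob{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\vr{\varrho}
\newcommand\size{\mathfrak{m}}
\newcommand\nn{\mathbf{n}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stochastic compressible fluids with no-slip condition]
{On strong solutions of the stochastic compressible Navier--Stokes equations with no-slip boundary condition}
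\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the barotropic compressible Navier--Stokes equations with multiplicative noise and no-slip boundary condition have a unique maximal strong pathwise solution on every bounded $C^2$ domain in $\bR^2$ or $\bR^3$. No compatibility between the noise and the boundary condition is assumed. The solution is constructed in Sobolev spaces of arbitrary order, weighted by powers of the distance to the boundary, and it is unique in a much larger unweighted class. The weights cannot be removed: if the noise does not vanish on the wall, then almost surely the velocity belongs neither to $L_1(0,t;W^1_\infty)$ nor to $L_1(0,t;W^2_1)$. The range of powers that we obtain for the second derivatives is sharp up to its endpoint.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the local well-posedness of a randomly forced compressible viscous fluid that sticks to the wall of its container. Two features of this problem work against each other. The density is transported by the velocity, and the usual way to keep it regular and positive is to bound the velocity gradient in $L_1(0,T;L_\infty)$. But a force that is white in time and does not vanish on the wall conflicts with the no-slip condition, and it makes the derivatives of the velocity blow up there.

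We work in the following setting. Let $\cO\subset\bR^d$, $d\in\{2,3\}$, be a bounded $C^2$ domain, and let $w^n$, $n\in\bN$, be independent Wiener processes. The density $\vr$ and the velocity $u$ satisfy
\begin{equation}\label{eq:NS}
\left.
\begin{aligned}
d\vr+\Div(\vr u)\,dt&=0,\\
d(\vr u)+\big(\Div(\vr u\otimes u)+\nabla p(\vr)\big)\,dt&=Lu\,dt+\vr\,G_n(x,\vr,u)\,dw^n_t,\\
u|_{\partial\cO}=0,\qquad (\vr,u)(0)&=(\vr_0,u_0),
\end{aligned}
\ \right\}
\end{equation}
where stochastic integrals are summed over $n$, and
\[
Lu:=\Div S(\nabla u),\qquad S(H):=\mu(H+H^\top)+\mu'(\tr H)I,\qquad \mu>0,\quad 2\mu+\mu'>0.
\]

Weak martingale solutions were constructed on the torus in~\cite{BH} and with the no-slip condition in~\cite{Smith,WW}; see also the monograph~\cite{BFHbook}. For strong solutions in dimension one we refer to~\cite{CGT}. Breit, Feireisl and Hofmanov\'a~\cite{BFH} obtained local strong solutions on the torus for data in $W^s_2$, $s>d/2+3$. Their proof differentiates the equations in $x$, and in a remark following their main theorem they leave open the case of a bounded domain with the no-slip condition. Recently, Del Sarto, Hieber and Z\"ochling~\cite{DHZ} solved a stochastic free boundary problem by means of Lagrangian coordinates and stochastic maximal regularity. There the boundary condition is imposed on the stress, and the velocity stays in $L_p(0,T;W^2_q)$ with $q>3$. As far as we know, the problem~\eqref{eq:NS} has remained open.

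Our main result, Theorem~\ref{thm:main}, solves it. For positive initial density and general nonlinear coefficients $G_n$ there is a unique maximal pathwise solution. With $\delta(x):=\operatorname{dist}(x,\partial\cO)$, it satisfies
\[
\sup_{s\le t}\ \sum_{j=0}^k\int_\cO\Big(\big|\delta^j\nabla^{j+1}\vr(s)\big|^q+\big|\delta^j\nabla^{j+1}u(s)\big|^q\Big)\,dx<\infty
\]
for all $t$ smaller than its life span. Here $k\ge1$ and $q\ge6$ are arbitrary, provided that the data are correspondingly regular. Uniqueness holds among all solutions with positive density in $C([0,t];W^1_6)$ and continuous velocity in $L_2(0,t;\mathring W^1_2)$. We also show that the theorem of~\cite{BFH} has no literal analogue on domains. If the noise is active somewhere on the wall at time zero, then almost surely
\[
\int_0^t\|\nabla u\|_{L_\infty(\cO)}\,ds=\int_0^t\|\nabla^2u\|_{L_1(\cO)}\,ds=\infty\qquad\text{for all }t>0;
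\]
see Theorem~\ref{thm:wall} and Corollary~\ref{cor:wall}.

Thus the density has to be controlled without a Lipschitz bound on the velocity. We take as our unknown the displacement $\eta$ of the fluid particles, that is, the time integral of the Lagrangian velocity. The singular part of the velocity oscillates in time and largely cancels in this integral. This is quantified by the key estimate, Theorem~\ref{thm:key}: the displacement is H\"older continuous in time, of some order $\beta>1/2$, with values in a weighted subspace of $W^2_q(\cO)$. Since $\beta>1/2$, the time integral of the viscous stress is a Young integral with values in $W^1_q(\cO)$, although the stress itself does not belong to this space. This closes a contraction argument.

For linear equations the conflict between noise and Dirichlet condition is well known. It can be excluded by compatibility conditions~\cite{Du,Fla} or absorbed by weights, as proposed by Krylov~\cite{Kry}; see also~\cite{Kim}. A different obstruction, caused by the Leray projection, was recently found for incompressible flows in~\cite{NonEx}. Several of our tools are borrowed. We pass from an estimate of lowest order to weighted estimates of all orders by summing rescaled local estimates, as is done for the stochastic heat equation in~\cite[Section~3]{CKL}. The semigroup part of the key estimate is a variant of the H\"older maximal regularity of~\cite{Sin} and~\cite[Section~4.3]{Lun}. The stochastic integral is treated as a given H\"older path, in the spirit of~\cite{PV}, and is truncated through a path norm as in~\cite{dBD}. For the Lagrangian method in the deterministic theory see~\cite{Dan} and its references. The uniqueness proof adapts the combination of $\log\vr$ and $\Delta^{-1}\Div(\vr u)$ used in~\cite{Des,Lio}.

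The plan of the article is the following. Section~\ref{sec:main} contains the setting and the proof of existence and uniqueness. It rests on Theorem~\ref{thm:key} and Lemma~\ref{lem:unique}, which are proved in Sections~\ref{sec:key} and~\ref{sec:unique}. Section~\ref{sec:wall} is devoted to the singularity at the wall.

\medskip
\noindent\textbf{Notation.}
The $w^n$ are Wiener processes relative to a complete right-continuous filtration $(\cF_t)$ on a probability space $(\Omega,\cF,\prob)$. Function spaces are taken over $\cO$, with the same notation for scalar, vector and tensor fields. We write $\|\cdot\|_q$ for the $L_q$-norm, $(\cdot,\cdot)$ for the $L_2$-pairing, $\mathring W^1_q$ for the functions in $W^1_q$ with zero trace, and $\nabla^jf$ for the array of all derivatives of order $j$. We use $(\nabla u)_{ij}=\partial_ju^i$, $(\Div H)_i=\sum_j\partial_jH_{ij}$ and $\cof F=(\det F)F^{-\top}$. For a Banach space $V$, the space $C^\theta_0([0,T];V)$ consists of all $f$ with $f(0)=0$ and
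\[
[f]_{\theta,T}:=\sup_{0\le s<t\le T}\frac{\|f(t)-f(s)\|_V}{(t-s)^\theta}<\infty .
\]
The space $V$ will be clear from the context, and $[f]_{\theta,0}:=0$. By \emph{Whitney balls} we mean a fixed cover of $\cO$ by balls $B=B_r(x)$, $r=\delta(x)/4$, whose doubles $2B$ have bounded overlap. Constants $N$ may change from line to line. They may always depend on $\cO$, on the coefficients of~\eqref{eq:NS} and on the exponents in~\eqref{eq:exponents}.

\section{The stochastic compressible Navier--Stokes equations on bounded domains}\label{sec:main}

We fix an integer $k\ge1$ and numbers
\begin{equation}\label{eq:exponents}
q\in[6,\infty),\qquad \kappa:=\frac1{2q},\qquad \frac12<\beta<\frac12+\kappa,\qquad \alpha:=\beta-\kappa\in\Big(0,\frac12\Big).
\end{equation}
We assume that $p\in C^{k+2}((0,\infty))$, that $G_n\in C^{k+2}(\bR^d\times(0,\infty)\times\bR^d;\bR^d)$, and that
\begin{equation}\label{eq:G}
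\sum_n\|G_n\|^2_{C^{k+2}(\Sigma)}<\infty\quad\text{for every compact }\Sigma\subset\bR^d\times(0,\infty)\times\bR^d.
\end{equation}
Nothing is required of the values of $G_n$ on $\partial\cO$.

Let $X$, $Y$ and $D$ be the Banach spaces defined by the norms
\[
\|f\|_X:=\sum_{j=0}^k\|\delta^j\nabla^jf\|_q,\qquad
\|f\|_Y:=\|f\|_X+\|\nabla f\|_X,\qquad
\|f\|_D:=\|f\|_Y+\|\nabla^2f\|_X,
\]
where the elements of $D$ are in addition required to vanish on $\partial\cO$. The space $X$ is Krylov's space $H^k_{q,d}(\cO)$, and $C_c^\infty(\cO)$ is dense in it~\cite{Lot}. For $\theta\in(0,1)$ let $E_\theta:=(X,D)_{\theta,\infty}$, that is,
\[
\|f\|_{E_\theta}:=\sup_{r>0}r^{-\theta}K(r,f),\qquad K(r,f):=\inf_{g\in D}\big(\|f-g\|_X+r\|g\|_D\big).
\]
Note that $W^{k+1}_q\subset Y$ and $W^{k+2}_q\cap\mathring W^1_q\subset D\subset E_\theta$. Finally, put
\[
\cN:=\{\eta\in D:\|\nabla\eta\|_\infty\le1/2\}.
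\]
We collect the properties of these spaces that we need.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}[label=\textup{(\roman*)},wide]
\item\label{it:alg} We have $Y\subset C(\overline\cO)$ and $\|\delta^j\nabla^jf\|_\infty\le N\|f\|_Y$ for $0\le j\le k$. Moreover, $\|fg\|_X\le N\|f\|_Y\|g\|_X$ and $\|fg\|_Y\le N\|f\|_Y\|g\|_Y$.

\item\label{it:comp} Let $\Sigma'$ be a compact neighborhood of a compact set $\Sigma$, and let $\Psi\in C^{k+2}(\Sigma')$. On the set $\{f:\|f\|_Y\le R,\ f(\overline\cO)\subset\Sigma\}$, the map $f\mapsto\Psi(f)\in Y$ is bounded and Lipschitz, with constants at most $N(R,\Sigma,\Sigma')\|\Psi\|_{C^{k+2}(\Sigma')}$.

\item\label{it:gain} $\|f\|_{E_\kappa}\le N\|f\|_Y$ for all $f\in Y$.

\item\label{it:emb} We have $E_\beta\subset Y\cap\mathring W^1_q$ and, for $2-2\beta<\gamma\le1$,
\[
\|f\|_Y\le N\|f\|_X^{1-1/(2\beta)}\|f\|_{E_\beta}^{1/(2\beta)},\qquad
\|\delta^\gamma\nabla^2f\|_q\le N(\gamma)\|f\|_{E_\beta}.
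\]

\item\label{it:diffeo} If $\eta\in\cN$, then $\Xi:=\mathrm{id}+\eta$ is a bi-Lipschitz map of $\overline\cO$ onto itself, and
\[
\|f\circ\Xi^{-1}\|_V\le N(R)\|f\|_V\qquad\text{for }\|\eta\|_D\le R,\quad V\in\{X,Y,D,E_\beta\}.
\]
The map $(f,\eta)\mapsto f\circ\Xi^{-1}$ is continuous from $Y\times\cN$ to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:alg} The case $j=0$ is Sobolev's embedding, as $q>d$. For $1\le j\le k$, the same embedding on a Whitney ball gives $\delta^j|\nabla^jf|\le N\delta^{1-d/q}\|\nabla f\|_X$. The product estimates follow from Leibniz's rule.

\ref{it:comp} After multiplication by a cut-off function, $\Psi$ is defined everywhere and has compact support. For $j\le k$, the function $\delta^j\nabla^{j+1}\Psi(f)$ is a sum of products
\[
\Psi^{(l)}(f)\,(\delta^{i_1-1}\nabla^{i_1}f)(\delta^{i_2}\nabla^{i_2}f)\cdots(\delta^{i_l}\nabla^{i_l}f),\qquad i_1+\dots+i_l=j+1,
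\]
with positive $i_1,\dots,i_l$. The first bracket is in $L_q$ and the others are bounded by~\ref{it:alg}. Hence $\|\Psi(f)\|_Y\le N(R)\|\Psi\|_{C^{k+1}}$. For the Lipschitz bound, apply this to $\Psi'$ in
\begin{equation}\label{eq:mean}
\Psi(f)-\Psi(g)=\int_0^1\Psi'\big(g+s(f-g)\big)\,ds\;(f-g).
\end{equation}

\ref{it:gain} Let $\varepsilon\in(0,1]$, and let $f_\varepsilon$ be a mollification of $f$ at scale $\varepsilon$. Take a smooth $\chi$ with $\chi=0$ on $\{\delta\le2\varepsilon\}$, $\chi=1$ on $\{\delta\ge4\varepsilon\}$ and $|\nabla^i\chi|\le N\varepsilon^{-i}$. Put $g:=\chi f_\varepsilon\in D$ and consider
\[
\delta^j|\nabla^j(f-g)|+\varepsilon^2\delta^j|\nabla^{j+i}g|,\qquad j\le k,\quad i\le2.
\]
On $\{\delta\le4\varepsilon\}$, a set of measure at most $N\varepsilon$, this function is bounded by $N\|f\|_Y$ due to~\ref{it:alg}. On $\{\delta>4\varepsilon\}$, the values of $\delta$ on a ball of radius $\varepsilon$ are comparable, so the usual estimates for mollifiers bound its $L_q$-norm by $N\varepsilon\|f\|_Y$. Thus $K(\varepsilon^2,f)\le N\varepsilon^{1/q}\|f\|_Y$. For $r\ge1$ use $K(r,f)\le\|f\|_X$.

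\ref{it:emb} Let $f\in D$ and $1\le j\le k$. We apply the Gagliardo--Nirenberg inequality to $\nabla^jf$ on each Whitney ball and sum up. This gives
\[
\|\delta^j\nabla^{j+1}f\|_q\le N\|f\|_X^{1/2}\|f\|_D^{1/2}+N\|\delta^{j-1}\nabla^jf\|_q .
\]
Since also $\|\nabla f\|_q\le N\|f\|_q^{1/2}\|f\|_{W^2_q}^{1/2}$, induction yields $\|f\|_Y\le N\|f\|_X^{1/2}\|f\|_D^{1/2}$. By H\"older's inequality,
\[
\|\delta^\gamma\nabla^2f\|_q\le\|f\|_Y^\gamma\|f\|_D^{1-\gamma}\le N\|f\|_X^{\gamma/2}\|f\|_D^{1-\gamma/2}.
\]
If a Banach space $V$ with $D\subset V\subset X$ satisfies $\|f\|_V\le N\|f\|_X^{1-\theta}\|f\|_D^\theta$ on $D$, then $(X,D)_{\theta,1}\subset V$; see~\cite[Section~1.2]{Lun}. For $\theta<\beta$, the bound $K(r,f)\le\min(\|f\|_X,r^\beta\|f\|_{E_\beta})$ then gives $\|f\|_V\le N\|f\|_X^{1-\theta/\beta}\|f\|_{E_\beta}^{\theta/\beta}$. We use this with $\theta=1/2$ and with $\theta=1-\gamma/2$.

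\ref{it:diffeo} The extension of $\eta$ by zero has Lipschitz constant at most $1/2$. Hence $\Xi$ is a bi-Lipschitz bijection of $\bR^d$ that fixes every point outside $\cO$. In particular, $\Xi(\cO)=\cO$ and $\delta/2\le\delta\circ\Xi\le3\delta/2$. By~\ref{it:alg}, $\delta^{i-1}|\nabla^i\Xi|\le N(R)$ for $1\le i\le k+1$. Differentiating $\nabla(\Xi^{-1})=(\nabla\Xi)^{-1}\circ\Xi^{-1}$, we obtain the same bounds for $\Xi^{-1}$. The chain rule now settles the case $V=X$. The cases $V=Y$ and $V=D$ follow in turn from \ref{it:alg}, \ref{it:comp} and
\begin{equation}\label{eq:chain}
\nabla(f\circ\Xi^{-1})=\big(\nabla f\,(\nabla\Xi)^{-1}\big)\circ\Xi^{-1},
\end{equation}
and $V=E_\beta$ follows by interpolation. If $\eta_m\to\eta$ in $\cN$, then $\Xi_m^{-1}\to\Xi^{-1}$ in $C^k_{\rm loc}(\cO)$. Thus $f\circ\Xi_m^{-1}\to f\circ\Xi^{-1}$ in $X$ for $f\in C_c^\infty(\cO)$, and by density for all $f\in X$. Together with~\eqref{eq:chain} and the uniform bounds, this proves the continuity.
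\end{proof}

Our notion of solution involves no weights and no second derivatives.

\begin{defn}\label{def:sol}
Let $\sigma$ be a finite stopping time. A pair $(\vr,u)$ is a solution of~\eqref{eq:NS} on $[0,\sigma]$ if $(\vr,u)(\cdot\wedge\sigma)$ is adapted, if almost surely $\vr>0$ on $[0,\sigma]\times\overline\cO$ and
\[
\vr\in C([0,\sigma];W^1_6),\qquad u\in C([0,\sigma]\times\overline\cO)\cap L_2(0,\sigma;\mathring W^1_2),
\]
and if for all scalar $\phi$ and vector-valued $\varphi$ in $C_c^\infty(\cO)$, almost surely for all $t\le\sigma$,
\begin{align*}
(\vr(t),\phi)&=(\vr_0,\phi)+\int_0^t(\vr u,\nabla\phi)\,ds,\\
(\vr u(t),\varphi)&=(\vr_0u_0,\varphi)+\int_0^t\big(\vr u\otimes u+p(\vr)I-S(\nabla u),\nabla\varphi\big)\,ds\\
&\qquad+\int_0^t\big(\vr\,G_n(\cdot,\vr,u),\varphi\big)\,dw^n_s .
\end{align*}
\end{defn}

The key estimate concerns the linearized equation for the displacement. It is deterministic; the path $M$ will later be the stochastic integral. The proof is given in Section~\ref{sec:key}.

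\begin{thm}\label{thm:key}
Let $b\in Y$ be a scalar function with $\|b\|_Y\le R$ and $b\ge1/R$. Then $bL$ with domain $D$ generates an analytic semigroup on $X$, which depends continuously on $b$. Let $T\in(0,1]$, $u_0\in E_\beta$, $M\in C_0^\alpha([0,T];Y)$ and $f\in C_0^\beta([0,T];X)$. Then
\begin{equation}\label{eq:linear}
\eta'=bL\eta+u_0+M+f,\qquad\eta(0)=0,
\end{equation}
has a unique solution $\eta\in C_0^\beta([0,T];D)\cap C^1([0,T];Y)$. It is given by Duhamel's formula, and
\[
[\eta]_{\beta,T}+\sup_{t\le T}\|\eta'(t)\|_{E_\beta}\le N\big(\|u_0\|_{E_\beta}+[M]_{\alpha,T}+[f]_{\beta,T}\big),
\]
where $N=N(R)$ is independent of $T$.
\end{thm}

\begin{remark}
The path $M$ satisfies no boundary condition and has a H\"older exponent below $1/2$, whereas $\eta$ has a H\"older exponent above $1/2$. The gain of $\kappa$ comes from Lemma~\ref{lem:spaces}\ref{it:gain}.
\end{remark}

The second ingredient shows that one weighted bound, on one of two solutions, is enough for uniqueness. It is proved in Section~\ref{sec:unique}.

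\begin{lemma}\label{lem:unique}
Let $(\vr,u)$ and $(\bar\vr,\bar u)$ be solutions of~\eqref{eq:NS} on $[0,\sigma]$ with the same initial data. If $\nabla\bar u$ and $\delta\nabla^2\bar u$ belong to $C([0,\sigma];L_6)$ almost surely, then the two solutions coincide on $[0,\sigma]$ almost surely.
\end{lemma}

To state the main result, we measure the size of a state by
\[
\size(\vr,u):=\|\vr\|_Y+\|1/\vr\|_\infty+\|u\|_{E_\beta}.
\]
This is a Borel function on $Y\times Y$, since each $K(r,\cdot)$ is continuous on $X$.

\begin{thm}[Existence and uniqueness]\label{thm:main}
Let $(\vr_0,u_0)$ be an $\cF_0$-measurable random variable in $Y\times Y$ with $\vr_0>0$ and $\size(\vr_0,u_0)<\infty$ almost surely. Then there are finite stopping times $0<\sigma_1<\sigma_2<\cdots$ with limit $\tau\le\infty$, and a pair $(\vr,u)$ defined on $[0,\tau)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
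\item $(\vr,u)$ is a solution of~\eqref{eq:NS} on each $[0,\sigma_i]$. Almost surely, $\vr,u\in C([0,\tau);Y)$, and $u$ is locally bounded on $[0,\tau)$ with values in $E_\beta$.
\item $\limsup_{t\uparrow\tau}\size(\vr(t),u(t))=\infty$ almost surely on $\{\tau<\infty\}$.
\item Every solution on an interval $[0,\sigma]$ in the sense of Definition~\ref{def:sol}, with the same initial data, coincides with $(\vr,u)$ on $[0,\sigma]\cap[0,\tau)$ almost surely.
\end{enumerate}
\end{thm}

We construct the solution in Lagrangian coordinates. For $\eta\in\cN$ write
\[
\Xi:=\mathrm{id}+\eta,\qquad F:=I+\nabla\eta,\qquad J:=\det F,\qquad \bA(F)H:=S(HF^{-1})\cof F .
\]
The linear map $\bA(F)$ depends smoothly on $F$, and $\bA(I)=S$. The momentum equation, integrated in time, takes the form
\begin{equation}\label{eq:lagr}
\vr_0\eta'(t)=\vr_0\big(u_0+M(t)\big)+\Div\int_0^t\big(\bA(F)\nabla\eta'-p(\vr_0/J)\cof F\big)\,ds .
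\end{equation}
We first solve it for a given path $M$.

\begin{lemma}\label{lem:pathwise}
For every $R\ge1$ there are $T_0\in(0,1]$ and $C>0$ such that the following holds. Let $\vr_0>0$, $\size(\vr_0,u_0)\le R$, $T\le T_0$, and let $M\in C_0^\alpha([0,T];Y)$ with $[M]_{\alpha,T}\le1$. Then~\eqref{eq:lagr} has exactly one solution $\eta\in C^\beta_0([0,T];D)\cap C^1([0,T];Y)$ with $[\eta]_{\beta,T}\le C$. It takes values in $\cN$, and $\|\eta'(t)\|_{E_\beta}\le C$. If $\tilde\eta$ corresponds to another such path $\tilde M$, then
\begin{equation}\label{eq:lip}
\sup_{t\le T}\big(\|\eta(t)-\tilde\eta(t)\|_D+\|\eta'(t)-\tilde\eta'(t)\|_Y\big)\le N(R)\,[M-\tilde M]_{\alpha,T}.
\end{equation}
Moreover, $(\eta(t),\eta'(t))\in D\times Y$ is a Borel function of $(\vr_0,u_0,M|_{[0,t]})\in Y\times Y\times C([0,t];Y)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By Lemma~\ref{lem:spaces}\ref{it:comp}, Theorem~\ref{thm:key} applies to $b:=1/\vr_0$ with a constant $N_0=N_0(R)$. Put $C:=N_0(R+2)$, and let $\mathcal B$ be the closed ball of radius $C$ in $C_0^\beta([0,T];D)$. Its elements satisfy $\|\nabla\eta(t)\|_\infty\le NCT^\beta$, so they take values in $\cN$ if $T_0$ is small.

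We use Young's integral~\cite{You}, \cite[Chapter~4]{FH} in the Banach algebra $Y$. Since $\beta>1/2$, for $H_1,H_2\in C_0^\beta([0,T];Y)$ the Riemann sums of $\int_0^tH_1\,dH_2$ converge in $Y$, and
\begin{equation}\label{eq:young}
\Big[\int_0^\cdot H_1\,dH_2\Big]_{\beta,T}\le NT^\beta[H_1]_{\beta,T}[H_2]_{\beta,T}.
\end{equation}
For $\eta\in\mathcal B$ define the $Y$-valued path
\[
Q(\eta)(t):=\int_0^t\big(\bA(F)-\bA(I)\big)\,d\nabla\eta-\int_0^tp(\vr_0/J)\cof F\,ds .
\]
Let $\eta,\tilde\eta\in\mathcal B$. By~\eqref{eq:mean} and Lemma~\ref{lem:spaces}\ref{it:alg},\ref{it:comp}, applied to the derivative of $\bA$, we have in $Y$
\[
[\bA(F)-\bA(\tilde F)]_{\beta,T}\le N(R)[\eta-\tilde\eta]_{\beta,T}.
\]
The second integrand in $Q$ is a bounded Lipschitz function of $\eta(s)\in D$ with values in $Y$. Therefore~\eqref{eq:young} shows that $f(\eta):=b\Div Q(\eta)$ satisfies, in $C_0^\beta([0,T];X)$,
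\[
[f(\eta)]_{\beta,T}\le\epsilon(T),\qquad[f(\eta)-f(\tilde\eta)]_{\beta,T}\le\epsilon(T)[\eta-\tilde\eta]_{\beta,T},
\]
where $\epsilon(T):=N(R)(T^\beta+T^{1-\beta})$.

\noindent\emph{Step 2.} Decrease $T_0$ so that $\epsilon(T_0)\le\min(1,1/(2N_0))$. By Theorem~\ref{thm:key}, the map that sends $\eta$ to the solution of~\eqref{eq:linear} with $f=f(\eta)$ is a contraction of $\mathcal B$ with constant $1/2$. Its values lie in $C^1([0,T];Y)$. For $\eta\in\mathcal B\cap C^1([0,T];Y)$, the Riemann sums of the Young integral in $Q(\eta)$ converge in $X$ to $\int_0^t(\bA(F)-\bA(I))\nabla\eta'\,ds$. Hence such an $\eta$ is a fixed point if and only if it solves~\eqref{eq:lagr}. This proves existence, uniqueness and the bound on $\eta'$. Estimate~\eqref{eq:lip} follows from Theorem~\ref{thm:key} applied to $\eta-\tilde\eta$, and from Lemma~\ref{lem:spaces}\ref{it:emb}.

By uniqueness, $\eta|_{[0,t]}$ depends on $M$ only through $M|_{[0,t]}$. The Picard iterates are built from Duhamel's formula and from limits of Riemann sums. So their values, and hence $\eta(t)$ and $\eta'(t)$, are Borel functions of the data. Here we use that the Borel $\sigma$-algebras of the separable spaces $D$ and $Y$ are the traces of that of $X$.
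\end{proof}

Next we choose $M$ so that it equals the stochastic integral.

\begin{lemma}\label{lem:local}
For every $R\ge1$ there is $T(R)\in(0,1]$ with the following property. If the data in Theorem~\ref{thm:main} satisfy $\size(\vr_0,u_0)\le R$ almost surely, then there are a stopping time $\sigma\in(0,T(R)]$ with
\begin{equation}\label{eq:half}
\prob\big(\sigma=T(R)\mid\cF_0\big)\ge1/2
\end{equation}
and a solution on $[0,\sigma]$ with $\vr,u\in C([0,\sigma];Y)$ and $\sup_{t\le\sigma}\|u(t)\|_{E_\beta}<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $\alpha'\in(\alpha,1/2)$ and $m>2$ with $1/2-1/m>\alpha'$. The space $Y$ is isomorphic to a closed subspace of an $L_q$-space, so it has martingale type~$2$. The Burkholder inequality in such spaces (see~\cite{NVW}) and Kolmogorov's criterion give, for predictable $g=(g_n)$ and $T\le1$,
\begin{equation}\label{eq:BDG}
\E\Big[\int_0^\cdot g_n\,dw^n\Big]_{\alpha',T}^m\le N\,\E\sup_{t\le T}\|g(t)\|_{\ell_2(Y)}^m .
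\end{equation}
Note also that $[\,\cdot\,]_{\alpha,t}\le t^{\alpha'-\alpha}[\,\cdot\,]_{\alpha',t}$.

Let $T\le T_0$, and let $\mathcal M$ be the Banach space of continuous adapted $Y$-valued processes with $M(0)=0$ and $\E[M]^m_{\alpha,T}<\infty$. Take a Lipschitz function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $M\in\mathcal M$ put
\[
g_n(M)(t):=\chi\big([M]_{\alpha,t}\big)\,G_n\big(\Xi(t),\vr_0/J(t),\eta'(t)\big)\qquad\text{if }[M]_{\alpha,t}\le1,
\]
where $\eta$ is given by Lemma~\ref{lem:pathwise} on $[0,t]$ and $\eta'(0)=u_0$. Otherwise put $g_n(M)(t):=0$. Since $t\mapsto[M]_{\alpha,t}$ is nondecreasing and left-continuous, $g(M)$ is adapted and left-continuous. By~\eqref{eq:G}, \eqref{eq:lip} and Lemma~\ref{lem:spaces}\ref{it:comp},
\[
\|g(M)(t)\|_{\ell_2(Y)}\le N(R),\qquad\|g(M)(t)-g(\tilde M)(t)\|_{\ell_2(Y)}\le N(R)[M-\tilde M]_{\alpha,t}.
\]
In the case $[M]_{\alpha,t}\le1<[\tilde M]_{\alpha,t}$, the second bound follows from the Lipschitz continuity of $\chi$ and $\chi([\tilde M]_{\alpha,t})=0$.

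By~\eqref{eq:BDG}, the map $M\mapsto\int_0^\cdot g_n(M)\,dw^n$ is a contraction of $\mathcal M$ if $T=T(R)$ is small. Let $M$ be its fixed point and
\[
\sigma:=T\wedge\inf\{t:[M]_{\alpha,t}>1/2\}.
\]
Then $[M]_{\alpha,\sigma}\le1/2$, and $\sigma>0$ because $[M]_{\alpha',T}<\infty$. Applying~\eqref{eq:BDG} to $\one_Ag(M)$ with $A\in\cF_0$, we get $\prob(\sigma<T\mid\cF_0)\le N(R)T^{m(\alpha'-\alpha)}$. So~\eqref{eq:half} holds if $T(R)$ is small enough.

\noindent\emph{Step 2.} On $[0,\sigma]$ put $v:=\eta'$ and
\[
\vr:=(\vr_0/J)\circ\Xi^{-1},\qquad u:=v\circ\Xi^{-1}.
\]
By Lemma~\ref{lem:spaces}, these processes are adapted and have the stated regularity, $\vr$ is positive, and $u$ vanishes on $\partial\cO$. Differentiating $(\vr,\phi)=(\vr_0,\phi\circ\Xi)$ in time gives the continuity equation. By~\eqref{eq:lagr},
\[
d(\vr_0v)=\Div\big(\bA(F)\nabla v-p(\vr_0/J)\cof F\big)\,dt+\vr_0G_n(\Xi,\vr_0/J,v)\,dw^n_t
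\]
in $W^{-1}_2$. The process $\varphi\circ\Xi$ is adapted and continuously differentiable in $\mathring W^1_2$, with derivative $(\nabla\varphi\circ\Xi)v$. We apply the product rule to $(\vr u,\varphi)=(\vr_0v,\varphi\circ\Xi)$. Since $\nabla v\,F^{-1}=\nabla u\circ\Xi$, and since
\[
(H\cof F):\nabla(\varphi\circ\Xi)=J\,H:(\nabla\varphi\circ\Xi)
\]
for every matrix $H$, a change of variables turns the result into the momentum equation of Definition~\ref{def:sol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma_0:=0$. Suppose that the solution has been constructed on $[0,\sigma_i]$, and let $R_i:=\lceil\size(\vr(\sigma_i),u(\sigma_i))\rceil$. Conditionally on each event $\{R_i=R\}\in\cF_{\sigma_i}$, we apply Lemma~\ref{lem:local} with the filtration $(\cF_{\sigma_i+t})$ and the Wiener processes $w^n_{\sigma_i+t}-w^n_{\sigma_i}$. This extends the solution to a stopping time $\sigma_{i+1}\in(\sigma_i,\sigma_i+1]$ with
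\[
\prob\big(\sigma_{i+1}-\sigma_i=T(R_i)\mid\cF_{\sigma_i}\big)\ge1/2,
\]
and (i) follows. Fix $R\in\bN$. By L\'evy's conditional Borel--Cantelli lemma, almost surely on the event that $R_i=R$ infinitely often, infinitely many steps have length $T(R)$, so that $\tau=\infty$. Hence $R_i\to\infty$ almost surely on $\{\tau<\infty\}$, which gives (ii). Finally, (iii) follows from Lemma~\ref{lem:unique} on $[0,\sigma\wedge\sigma_i]$, since $k\ge1$ and $q\ge6$.
\end{proof}

\begin{corollary}[Second and higher derivatives]\label{cor:reg}
Let $2-2\beta<\gamma\le1$. The solution from Theorem~\ref{thm:main} satisfies, almost surely for all $t<\tau$,
\[
\sup_{s\le t}\|\delta^\gamma\nabla^2u(s)\|_q<\infty .
\]
If $u_0\in D$, then every $\gamma\in(1-1/q,1]$ is covered by a suitable choice of $\beta$. The equations~\eqref{eq:NS}, integrated in time, hold in $W^{k-1}_{q,\mathrm{loc}}(\cO)$. If $k\ge2$, then $\vr(t),u(t)\in C^2(\cO)$ and the equations hold at every point of $\cO$.
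\end{corollary}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:spaces}\ref{it:emb} and~\eqref{eq:exponents}. The others follow from $Y\subset W^{k+1}_{q,\mathrm{loc}}(\cO)\subset C^k(\cO)$.
\end{proof}

\begin{remark}
The life span $\tau$ is maximal in the class given by the fixed exponents $k$, $q$ and $\beta$. The uniqueness class of Definition~\ref{def:sol} contains the analogue on $\cO$ of the class of strong solutions in~\cite{BFH}. We make no claim about uniqueness among finite energy weak solutions.
\end{remark}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

We begin with the resolvent estimate in the weighted spaces. Only its unweighted version uses the boundary condition. The derivatives of higher order are recovered from rescaled interior estimates, and this is why a $C^2$ boundary suffices for every $k$.

\begin{lemma}\label{lem:resolvent}
Let $b$ be as in Theorem~\ref{thm:key}, and let $\operatorname{Re}\lambda\ge0$. For every $f\in X$ the equation $\lambda g-bLg=f$ has a unique solution $g\in D$, and
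\[
|\lambda|\,\|g\|_X+\|g\|_D\le N(R)\|f\|_X .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We first show that $\lambda-bL\colon W^2_q\cap\mathring W^1_q\to L_q$ is bijective and that
\begin{equation}\label{eq:res0}
|\lambda|\,\|g\|_q+\|g\|_{W^2_q}\le N(R)\|\lambda g-bLg\|_q .
\end{equation}
Let $b$ be any positive function in $C(\overline\cO)$. The symbol of $-bL$ is symmetric and positive definite, so the Dirichlet condition satisfies the Lopatinskii--Shapiro condition. By~\cite[Theorem~8.2]{DHP}, on a bounded $C^2$ domain such an operator, with domain $W^2_q\cap\mathring W^1_q$, generates an analytic semigroup on $L_q$. This gives the claim for large $|\lambda|$, with a constant depending on $b$.

The resolvent is compact, and
\begin{equation}\label{eq:coercive}
-(Lg,g)=\mu\|\nabla g\|_2^2+(\mu+\mu')\|\Div g\|_2^2\ge\min(\mu,2\mu+\mu')\|\nabla g\|_2^2
\end{equation}
on $\mathring W^1_2$. Testing $\lambda g/b=Lg$ with $g$, we see that all eigenvalues are negative. So the claim holds for all $\operatorname{Re}\lambda\ge0$. Estimate~\eqref{eq:res0} is stable under small perturbations of $b$ in $C(\overline\cO)$, and the admissible $b$ lie in a compact set of positive functions in $C(\overline\cO)$. Hence the constant depends only on $R$.

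\noindent\emph{Step 2.} Let $f\in X$, and let $g$ be the solution from Step~1. Since $Lg=(\lambda g-f)/b$ and $b\in C^k(\cO)$, interior regularity gives $g\in W^{k+2}_{q,\mathrm{loc}}(\cO)$. Let $\partial^j$ be a partial derivative of order $j$, where $1\le j\le k$, and let $B$ be a Whitney ball of radius $r$. Take $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $|\nabla^i\zeta|\le Nr^{-i}$. Put
\[
c:=\int\zeta\,\partial^jg\,dx\Big/\int\zeta\,dx,\qquad y:=\partial^jg-c .
\]
Integration by parts and Poincar\'e's inequality give
\[
r^j\|c\|_{L_q(2B)}\le N\|g\|_{L_q(2B)},\qquad\|y\|_{L_q(2B)}\le Nr\|\nabla^{j+1}g\|_{L_q(2B)} .
\]
With brackets denoting commutators,
\[
(\lambda-bL)(\zeta y)=\zeta\big(\partial^jf+[\partial^j,b]Lg-\lambda c\big)-b[L,\zeta]y .
\]
By Lemma~\ref{lem:spaces}\ref{it:alg}, $|\nabla^ib|\le Nr^{-i}$ on $2B$ for $i\le k$. Also $|[L,\zeta]y|\le N(r^{-1}|\nabla y|+r^{-2}|y|)$. We apply~\eqref{eq:res0} to $\zeta y$ and multiply by $r^j$:
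\begin{align*}
&r^j\big(|\lambda|\,\|\nabla^jg\|_{L_q(B)}+\|\nabla^{j+2}g\|_{L_q(B)}\big)\\
&\qquad\le N\Big(r^j\|\nabla^jf\|_{L_q(2B)}+|\lambda|\,\|g\|_{L_q(2B)}+\sum_{i<j}r^i\|\nabla^{i+2}g\|_{L_q(2B)}\Big).
\end{align*}
Taking $q$-th powers and summing over all Whitney balls, we obtain
\[
|\lambda|\,\|\delta^j\nabla^jg\|_q+\|\delta^j\nabla^{j+2}g\|_q\le N\Big(\|f\|_X+|\lambda|\,\|g\|_q+\sum_{i<j}\|\delta^i\nabla^{i+2}g\|_q\Big).
\]
The lemma follows from~\eqref{eq:res0} by induction on $j$, since $\delta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\emph{Step 1.} Let $A:=bL$ with domain $D$. By Lemmas~\ref{lem:spaces}\ref{it:alg} and~\ref{lem:resolvent}, the norms $\|Ag\|_X$ and $\|g\|_D$ are equivalent, and $A$ generates a strongly continuous, exponentially decaying analytic semigroup on $X$. All constants depend only on $R$, and the continuity in $b$ follows from the resolvent identity. From $\|A^je^{rA}\|\le Nr^{-j}$, $j\le2$, and the definition of $K$ we get
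\begin{equation}\label{eq:semigroup}
\|(e^{rA}-1)g\|_X+r\|Ae^{rA}g\|_X+r^2\|Ae^{rA}g\|_D\le NK(r,g),\qquad r>0.
\end{equation}

By linearity we may assume that $\|u_0\|_{E_\beta}+[M]_{\alpha,T}+[f]_{\beta,T}\le1$. Put $h:=u_0+M+f$ on $[0,T]$ and $h:=u_0$ on $(-\infty,0)$. By Lemma~\ref{lem:spaces}\ref{it:gain},
\begin{equation}\label{eq:Kh}
K\big(r,h(t)-h(s)\big)\le Nr^\kappa|t-s|^\alpha+|t-s|^\beta\le Nr^\beta\qquad\text{if }|t-s|\le r .
\end{equation}
Since $h$ is H\"older continuous in $X$ and $D$ is dense, $\eta(t):=\int_0^te^{rA}h(t-r)\,dr$ is the unique solution of~\eqref{eq:linear} in $C([0,T];D)\cap C^1([0,T];X)$; see~\cite[Theorem~4.3.1]{Lun}.

\noindent\emph{Step 2.} We have
\[
\eta'(t)=A\eta(t)+h(t)=e^{tA}u_0+\int_0^\infty Ae^{rA}\big(h(t-r)-h(t)\big)\,dr .
\]
The first term on the right is bounded in $E_\beta$. We split the integral at $r=s$, and estimate the first part in $X$ and the second in $D$. By~\eqref{eq:semigroup} and~\eqref{eq:Kh},
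\[
K(s,\eta'(t))\le Ns^\beta+N\int_0^sr^{\beta-1}\,dr+Ns\int_s^\infty r^{\beta-2}\,dr\le Ns^\beta .
\]
Thus $\|\eta'(t)\|_{E_\beta}\le N$. As $\eta'$ is continuous in $X$, it is continuous in $Y$ by Lemma~\ref{lem:spaces}\ref{it:emb}.

\noindent\emph{Step 3.} For $0\le t<t+s\le T$, the identity $\eta(t+s)=e^{sA}\eta(t)+\int_0^se^{rA}h(t+s-r)\,dr$ gives
\begin{align*}
A\eta(t+s)-A\eta(t)&=(e^{sA}-1)\big(\eta'(t)+h(t+s)-h(t)\big)\\
&\qquad+\int_0^sAe^{rA}\big(h(t+s-r)-h(t+s)\big)\,dr .
\end{align*}
By~\eqref{eq:semigroup}, \eqref{eq:Kh} and Step~2, the $X$-norm of the right-hand side is at most $Ns^\beta$. Hence $[\eta]_{\beta,T}\le N$.
\end{proof}

\section{Proof of Lemma~\ref{lem:unique}}\label{sec:unique}

The energy identity for the difference of two solutions contains the product of $L\bar u$ with the differences of the densities and of the velocities. The weight on $\nabla^2\bar u$ is compensated by Hardy's inequality,
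\begin{equation}\label{eq:hardy}
\|z/\delta\|_2\le N\|\nabla z\|_2,\qquad z\in\mathring W^1_2 .
\end{equation}
We then need the difference of the densities in $L_3$, whereas the continuity equation alone controls it only in $L_2$. The missing integrability will come from the momentum equation.

Let $L^{-1}$ denote the solution operator of the Dirichlet problem for $L$. On a bounded $C^2$ domain it is bounded from $L_j$ to $W^2_j$ and from $W^{-1}_j$ to $\mathring W^1_j$ for $1<j<\infty$; see~\cite[Chapter~6]{Mor}. We also use $\|z\|_6\le N\|\nabla z\|_2$ on $\mathring W^1_2$.

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Fix $T,R>0$. We stop at time $T$, or as soon as one of the continuous adapted processes
\[
\|(\vr,\bar\vr)\|_{W^1_6},\quad\|(1/\vr,1/\bar\vr,u,\bar u)\|_\infty,\quad\|\nabla\bar u\|_6,\quad\|\delta\nabla^2\bar u\|_6,\quad\int_0^t\|\nabla u\|_2^2\,ds
\]
is at least $R$. Since $T$ and $R$ are arbitrary, we may assume that $\sigma\le T$ and that, on $\{\sigma>0\}$, these processes are bounded by $R$. Constants may now depend on $T$ and $R$. Put
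\[
z:=u-\bar u,\qquad r:=\log\vr-\log\bar\vr,\qquad g_n:=G_n(\cdot,\vr,u),\qquad\bar g_n:=G_n(\cdot,\bar\vr,\bar u),
\]
and consider the bounded functions
\[
e_1(t):=\E\|z(t\wedge\sigma)\|_2^2+\E\int_0^{t\wedge\sigma}\|\nabla z\|_2^2\,ds,\qquad e_2(t):=\E\|r(t\wedge\sigma)\|_3^2 .
\]

\noindent\emph{Step 1. The velocities.} We use It\^o's formula for the squared norm in the triple $\mathring W^1_2\subset L_2\subset W^{-1}_2$, see~\cite{KR}, and the product rule obtained from it by polarization. Functions in $W^1_6$ are multipliers of $\mathring W^1_2$, and $\partial_t\vr=-\Div(\vr u)\in L_2(0,\sigma;L_2)$. So the product rule applies to $\vr u$ and $\varphi/\vr$ for $\varphi\in C_c^\infty(\cO)$. It gives
\[
du=\big(\vr^{-1}(Lu-\nabla p(\vr))-u\cdot\nabla u\big)\,dt+g_n\,dw^n_t
\]
in $W^{-1}_2$, and likewise for $\bar u$. In the same way, $d(\vr z)=\vr\,dz+z\,\partial_t\vr\,dt$. Now we apply the product rule to $(\vr z,z)$. The terms with $\partial_t\vr$ and with $u\cdot\nabla z$ cancel, and we find
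\begin{align*}
\tfrac12d(\vr z,z)-(Lz,z)\,dt
&=\Big\{\big((1-e^r)(L\bar u-\nabla p(\bar\vr)),z\big)+\big(p(\vr)-p(\bar\vr),\Div z\big)\\
&\qquad-(\vr\,z\cdot\nabla\bar u,z)+\tfrac12\sum_n\big(\vr,|g_n-\bar g_n|^2\big)\Big\}\,dt\\
&\quad+(\vr z,g_n-\bar g_n)\,dw^n_t .
\end{align*}
By~\eqref{eq:hardy} and density, the distribution $L\bar u$ acts on $\mathring W^1_2$ as an absolutely convergent integral. Hence the first term in braces is at most
\[
N\|r\|_3\,\big\|\delta\,(L\bar u-\nabla p(\bar\vr))\big\|_6\,\|z/\delta\|_2\le N\|r\|_3\|\nabla z\|_2 .
\]
The other three are bounded by $N\|r\|_2\|\nabla z\|_2$, by $N\|z\|_2\|z\|_3$ and by $N(\|r\|_2^2+\|z\|_2^2)$. We use~\eqref{eq:coercive} and Young's inequality and take expectations. This gives
\begin{equation}\label{eq:e1}
e_1(t)\le N\int_0^t(e_1+e_2)\,ds .
\end{equation}

\noindent\emph{Step 2. The densities in $L_2$.} Write $\mathcal D:=\partial_t+u\cdot\nabla$. Let $\theta\in C([0,\sigma];W^1_6)$ with $\partial_t\theta\in L_2(0,\sigma;L_2)$ and $\theta(0)=0$. The continuity equation gives
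\[
\frac d{dt}\int_\cO\vr|\theta|^j\,dx=j\int_\cO\vr|\theta|^{j-2}\theta\,\mathcal D\theta\,dx,
\]
and therefore
\begin{equation}\label{eq:transport}
\|\theta(t)\|_j\le N\int_0^t\|\mathcal D\theta\|_j\,ds,\qquad j=2,3 .
\end{equation}
The two continuity equations imply
\begin{equation}\label{eq:r}
\mathcal Dr=-\Div z-z\cdot\nabla\log\bar\vr .
\end{equation}
Hence
\begin{equation}\label{eq:r2}
\|r(t)\|_2\le N\int_0^t\|\nabla z\|_2\,ds .
\end{equation}

\noindent\emph{Step 3. The densities in $L_3$.} Put
\begin{gather*}
Z(t):=\int_0^t(\vr g_n-\bar\vr\bar g_n)\,dw^n_s,\qquad\xi:=\Div L^{-1}(\vr u-\bar\vr\bar u-Z),\\
H:=\vr u\otimes u-\bar\vr\bar u\otimes\bar u+\big(p(\vr)-p(\bar\vr)\big)I .
\end{gather*}
Then $\xi\in C([0,\sigma];W^1_6)$ and $\xi(0)=0$. The momentum equations give
\[
\partial_t\xi=\Div z-\Div L^{-1}\Div H .
\]
When this is added to~\eqref{eq:r}, the term $\Div z$ drops out:
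\[
\mathcal D(r+\xi)=-z\cdot\nabla\log\bar\vr-\Div L^{-1}\Div H+u\cdot\nabla\xi .
\]
Since $|H|+|\vr u-\bar\vr\bar u|\le N(|z|+|r|)$, the mapping properties of $L^{-1}$ yield
\begin{gather*}
\|\mathcal D(r+\xi)\|_3\le N\big(\|z\|_6+\|r\|_3+\|Z\|_3\big),\\
\|\xi\|_3\le N\|\xi\|_{W^1_2}\le N\big(\|z\|_2+\|r\|_2+\|Z\|_2\big).
\end{gather*}
Together with~\eqref{eq:transport} for $\theta=r+\xi$ and with~\eqref{eq:r2}, this shows that for $t\le\sigma$
\[
\|r(t)\|_3\le N\big(\|z(t)\|_2+\|Z(t)\|_3\big)+N\int_0^t\big(\|\nabla z\|_2+\|r\|_3+\|Z\|_3\big)\,ds .
\]
By~\eqref{eq:G} and the Burkholder inequality in $L_3$,
\[
\E\sup_{s\le t\wedge\sigma}\|Z(s)\|_3^2\le N\,\E\int_0^{t\wedge\sigma}\big(\|z\|_3^2+\|r\|_3^2\big)\,ds\le Ne_1(t)+N\int_0^te_2\,ds .
\]
Consequently, $e_2(t)\le Ne_1(t)+N\int_0^te_2\,ds$. In view of~\eqref{eq:e1}, Gronwall's inequality gives $e_1=e_2=0$.
\end{proof}

\section{The velocity near the wall}\label{sec:wall}

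In this section we show that the weights in Theorem~\ref{thm:main} are necessary. Let $\nn$ be the inward unit normal. Since $\partial\cO$ is of class $C^2$, there is $r_0>0$ such that $(x,r)\mapsto x+r\nn(x)$ is a $C^1$ diffeomorphism of $\partial\cO\times[0,r_0]$ onto $\overline\cO\cap\{\delta\le r_0\}$. On this set $\delta$ is of class $C^2$, and $\nabla\delta(x+r\nn(x))=\nn(x)$. We measure the slope of the velocity at the wall by
\[
u^*(t,x):=\sup_{0<r<r_0}\frac{|u(t,x+r\nn(x))|}{r},\qquad x\in\partial\cO .
\]

\begin{thm}[Singularity at the wall]\label{thm:wall}
Let $(\vr,u)$ be a solution of~\eqref{eq:NS} on $[0,\sigma]$. Almost surely the following holds. If $(t,x)\in[0,\sigma)\times\partial\cO$ and $G_n(x,\vr(t,x),0)\ne0$ for some $n$, then $u^*$ is not integrable over any neighborhood of $(t,x)$ in $[0,\sigma)\times\partial\cO$.
\end{thm}

\begin{proof}
We test the momentum equation with a truncated Poisson kernel of the backward heat equation. The deterministic terms will be controlled by $u^*$, while the variance of the stochastic term grows logarithmically.

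\noindent\emph{Step 1. Reduction.} Suppose that the assertion fails. Cover $\partial\cO$ by finitely many patches carrying continuous orthonormal frames that contain $\nn$. By continuity and countable additivity we find a compact interval $\mathcal I$ of positive length, a nonempty open set $\Gamma\subset\partial\cO$, a unit vector field $e$ on $\Gamma$ that is either normal or tangential, numbers $n_0$ and $R$, and an event $B$ with $\prob(B)>0$ on which $\sigma>\max\mathcal I$ and
\begin{gather*}
R^{-1}\le\vr\le R\quad\text{on }\mathcal I\times\overline\cO,\qquad\int_{\mathcal I}\int_\Gamma u^*\,dS\,dt\le R,\\
|e(x)\cdot G_{n_0}(x,\vr(t,x),0)|\ge R^{-1}\quad\text{on }\mathcal I\times\Gamma .
\end{gather*}
After shrinking $B$, we may assume that on $B$ the paths of $(\vr,u)$ lie in a fixed compact subset of $C(\mathcal I\times\overline\cO)$. Note that
\begin{equation}\label{eq:eigen}
\mu e+(\mu+\mu')(e\cdot\nn)\nn=\nu e,\qquad\text{where }\nu=\mu\ \text{ or }\ \nu=2\mu+\mu' .
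\end{equation}

Below, $a\ge2$ is a large parameter, and $\ell>0$ is small depending on $a$. Constants $N$ are independent of $a$ and $\ell$. We write $o(1)$ for quantities that tend to zero as $\ell\to0$ with $a$ fixed, uniformly on $B$.

Put $c_*:=R/\nu$ and
\[
h(s):=\one_{(0,2]}(s)+a^{-1}s^{-1/2}\one_{(0,2a^2]}(s).
\]
This function is nonincreasing on $(0,\infty)$, and $\int h\,ds\le5$. Let $(t_1,x_1)$ range over a fixed compact set of positive measure in the interior of $\mathcal I\times\Gamma$, and define on $B$
\[
\Lambda:=\ell^{-2}(a\ell)^{1-d}\int_{\mathcal I}\int_{\partial\cO\cap B_{4a\ell}(x_1)}h\Big(\frac{t_1-t}{c_*\ell^2}\Big)u^*(t,x)\,dS\,dt .
\]
By Fubini's theorem, the integral of $\E\one_B\Lambda$ with respect to $(t_1,x_1)$ is at most $N$. We may therefore fix a nonrandom point $(t_1,x_1)$, depending on $a$ and $\ell$, such that
\begin{equation}\label{eq:Lambda}
\E\one_B\Lambda\le N .
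\end{equation}

\noindent\emph{Step 2. The test function.} We extend $(\vr,u)$ beyond $\sigma$ by its value at $\sigma$. Put $t_0:=t_1-2c_*a^2\ell^2\in\mathcal I$. Let $\hat\vr$ be $\vr(t_0,x_1)$ truncated to $[R^{-1},R]$, and let $c:=\hat\vr/\nu\le c_*$. The function
\[
\psi(s,r):=rs^{-3/2}e^{-r^2/(4s)}
\]
satisfies $\psi_s=\psi_{rr}$, $\psi(s,0)=0$ and
\begin{equation}\label{eq:psi}
\int_0^\infty r\psi\,dr\le N,\qquad\int_0^\infty r|\psi_r|\,dr\le Ns^{-1/2}.
\end{equation}
Take $\vartheta\in C_c^\infty((1,2a^2))$ and $\zeta\in C_c^\infty(B_2(0))$ with values in $[0,1]$, such that $\vartheta=1$ on $[2,a^2]$, $\zeta=1$ on $B_1(0)$ and $|\vartheta'|\le N(\one_{[1,2]}+a^{-2}\one_{[a^2,2a^2]})$. Define
\[
\varphi(t,x):=\ell^{-2}(a\ell)^{1-d}\,\vartheta(s)\,\psi(s,r)\,\zeta\Big(\frac{x-x_1}{a\ell}\Big)e(x_1),\qquad s:=\frac{t_1-t}{c\ell^2},\quad r:=\frac{\delta(x)}\ell .
\]
This function is $\cF_{t_0}$-measurable and of class $C^2$. It vanishes on $\partial\cO$ and for $t\notin(t_0,t_1)$. By scaling,
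\begin{equation}\label{eq:phi}
\iint|\nabla\varphi|\,dx\,dt+\int\Big(\int|\varphi|\,dx\Big)^2dt\le N(a).
\end{equation}
Both $u$ and $\varphi$ vanish on $\partial\cO$. Hence the momentum equation and the product rule give, on $B$,
\begin{equation}\label{eq:tested}
\begin{aligned}
-\int_{t_0}^{t_1}\big(\vr\,G_n(\cdot,\vr,u),\varphi\big)\,dw^n_t
&=\int_{t_0}^{t_1}(u,\vr\,\partial_t\varphi+L\varphi)\,dt\\
&\quad+\int_{t_0}^{t_1}\big(\vr u\otimes u+(p(\vr)-p(\hat\vr))I,\nabla\varphi\big)\,dt .
\end{aligned}
\end{equation}

\noindent\emph{Step 3. The right-hand side.} On the support of $\varphi$ we have $r\le2a$ and
\[
\vr=\hat\vr+o(1),\qquad u=o(1),\qquad\nabla\delta=\nn(x_1)+o(1).
\]
By~\eqref{eq:phi}, the last integral in~\eqref{eq:tested} is $o(1)$. Due to~\eqref{eq:eigen} and $\hat\vr/c=\nu$, the leading terms of $\vr\,\partial_t\varphi+L\varphi$ combine to a multiple of $\nu(\psi_{rr}-\psi_s)=0$. What remains is
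\[
|\vr\,\partial_t\varphi+L\varphi|\le N\ell^{-4}(a\ell)^{1-d}\big(|\vartheta'|\psi+a^{-1}|\psi_r|+a^{-2}\psi+o(1)\big).
\]
We multiply by $|u|\le\ell r\,u^*$, where $u^*$ is evaluated at the nearest boundary point, and integrate in normal coordinates. By~\eqref{eq:psi}, for small $\ell$ the integral along each normal is at most $N\ell^{-2}(a\ell)^{1-d}h(s)u^*$. Since $h$ is nonincreasing and $c\le c_*$, the right-hand side of~\eqref{eq:tested} is bounded in absolute value by $N\Lambda+o(1)$.

\noindent\emph{Step 4. The left-hand side.} Let
\[
Z:=\int_{t_0}^{t_1}\big(\hat\vr\,G_n(x_1,\hat\vr,0),\varphi\big)\,dw^n_t .
\]
The difference between $Z$ and the stochastic integral in~\eqref{eq:tested} is the terminal value of a continuous local martingale. By~\eqref{eq:G} and~\eqref{eq:phi}, its quadratic variation is $o(1)$ on $B$. So this difference tends to zero in probability on $B$.

For $2\le s\le a^2$ we have
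\[
\int_\cO\varphi\cdot e(x_1)\,dx\ge\frac1{N\ell}\int_0^{a/2}\psi(s,r)\,dr=\frac{2\,(1-e^{-a^2/(16s)})}{N\ell\sqrt s}\ge\frac1{N\ell\sqrt s}.
\]
Conditionally on $\cF_{t_0}$, the variable $Z$ is centered Gaussian. By the last estimate, its variance is at least $N^{-1}\log(a^2/2)$ on the event
\[
A:=\big\{|e(x_1)\cdot G_{n_0}(x_1,\hat\vr,0)|\ge R^{-1}\big\}\in\cF_{t_0},
\]
which contains $B$. Thus, by Step~3 and~\eqref{eq:Lambda}, for every $m\ge1$,
\begin{align*}
\prob(B)&\le\prob\big(B\cap\{\Lambda>m\}\big)+\prob\big(A\cap\{|Z|\le Nm+1\}\big)+o(1)\\
&\le\frac Nm+\frac{Nm}{\sqrt{\log(a^2/2)}}+o(1).
\end{align*}
We let $\ell\to0$, then $a\to\infty$, and then $m\to\infty$. This gives $\prob(B)=0$, a contradiction.
\end{proof}

Our last result shows that the threshold $1-1/q$ in Corollary~\ref{cor:reg} cannot be lowered. It also shows that, if the noise is active on the wall, then~\eqref{eq:NS} has no solution with the unweighted regularity found in~\cite{BFH,DHZ}, however smooth the data and the domain are.

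\begin{corollary}[Necessity of the weights]\label{cor:wall}
Let $(\vr,u)$ be a solution of~\eqref{eq:NS} on $[0,\sigma]$. Consider the event that $G_n(x,\vr_0(x),0)\ne0$ for some $n$ and some $x\in\partial\cO$. Almost surely on this event, for all $t\in(0,\sigma]$ and all $\gamma<1-1/q$,
\[
\int_0^t\|\nabla u\|_\infty\,ds=\int_0^t\|\nabla^2u\|_1\,ds=\int_0^t\|\delta^\gamma\nabla^2u\|_q\,ds=\infty .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:wall}, $u^*\notin L_1((0,t)\times\partial\cO)$. Since $u$ vanishes on $\partial\cO$, the value $u^*(s,x)$ is at most the supremum of $|\nabla u(s)|$ along the normal segment at $x$. Hence $u^*\le\|\nabla u\|_\infty$. The embedding $W^1_1(0,r_0)\subset L_\infty(0,r_0)$, applied on these segments, also gives
\[
\|u^*\|_{L_1(\partial\cO)}\le N\big(\|\nabla u\|_1+\|\nabla^2u\|_1\big).
\]
As $\nabla u\in L_2(0,t;L_2)$, the first two integrals are infinite. For $\gamma<1-1/q$ we have $\delta^{-\gamma}\in L_{q/(q-1)}$, so that $\|\nabla^2u\|_1\le N(\gamma)\|\delta^\gamma\nabla^2u\|_q$. Thus the third integral is infinite as well.
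\end{proof}

\end{document}
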